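# Computational Limits of Dictionary Learning for Tensor Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax theory suggests that a dictionary formed as the Kronecker product of $K$ smaller ones can be learned from very few tensors. This paper determines how much of that saving is available to efficient methods. For factors with about $n$ rows and columns and coefficients of density $\theta\ge1/n$, the critical number of tensors is of order $n^2\theta^2(1+1/\mathrm{SNR})^4$, for every $K\ge2$. A polylogarithmic factor above this number, a polynomial-time algorithm recovers all atoms of incoherent, boundedly overcomplete factors without an initial guess. A polylogarithmic factor below it, no polynomial of logarithmic degree does appreciably better than ignoring the data. At constant density, the threshold is also found for factors of unequal sizes, and at fixed noise the algorithm attains the rate of the known minimax lower bound up to logarithms. In contrast, for $K\ge3$, constant density and bounded noise, exhaustive search learns orthogonal factors from a single tensor.

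**Index Terms.** Dictionary learning, Kronecker-structured dictionary, low-degree polynomials, sample complexity, tensor data.

## I. Introduction

Dictionary learning seeks a matrix $D\in\mathbb R^{m\times p}$ such that each observation is close to a combination of a few of its columns, or atoms. When the observations are $K$th-order tensors, it is natural to give each mode its own factor $D_k\in\mathbb R^{m_k\times p_k}$ and set $D=D_1\otimes\dots\otimes D_K$. Such a Kronecker-structured (KS) dictionary has $\sum_km_kp_k$ parameters instead of $mp$. Shakeri, Bajwa and Sarwate [1] proved minimax lower bounds governed by the smaller count. They matched one of them for $K=2$ in a small neighborhood of the identity, and asked for general algorithms that achieve the bounds.

The parameter count makes a strong promise. If all factors are $n\times n$, one tensor has $n^K$ entries and the dictionary has $Kn^2$ parameters, so each added mode should divide the required number of tensors by $n$. We show that exhaustive search keeps this promise. For low-degree methods, added modes of the same size do not lower the requirement at all, apart from logarithmic factors.

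### A. Our Contributions

Order the modes so that $m_1\le\dots\le m_K$, let $\theta$ be the density of the coefficients, and put

$$N_k^*=\theta^2\Big(1+\frac1{\mathrm{SNR}}\Big)^4\frac{m_k^2}{m_1\cdots m_{k-1}},\qquad N^*=\max_kN_k^*.\tag{1}$$

We show that $N^*$ is the computational sample complexity of the problem, up to logarithms, in the following sense.

- With $N\ll N^*$ tensors, low-degree polynomials cannot estimate the dictionary, even without noise (Theorem 1).
- With $N\gg N^*$, a polynomial-time algorithm recovers every atom. This holds for factors of comparable size at all densities $\theta\ge1/m_1$ (Theorem 2), and for factors of unequal sizes at constant density (Theorem 3).
- At fixed density and noise, the error of the algorithm has the order of the lower bound in [1], up to logarithms.

Theorem 4 shows that the threshold is computational rather than statistical.

### B. Relationship to Previous Work

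The lower bounds of [1] extend those of Jung et al. [2] and do not constrain computation. Later guarantees for KS dictionaries [3] and their sums [4] concern local minima of a nonconvex objective. For example, [3] uses $O(\max_km_kp_k^3\varepsilon^{-2})$ samples under separable sparsity. Virta et al. [5] used mode-wise fourth-order statistics for tensor-valued independent component analysis in fixed dimension, and our basic statistic is of the same kind. We know of no earlier global guarantee with explicit dimension dependence that exploits the Kronecker structure, nor of a computational lower bound for it.

Unstructured dictionaries can be learned by tensor decomposition [6]–[8]. We borrow from that work the idea of waiting for a Gaussian contraction that favors one atom. Our final bias correction is in the spirit of [9], and the complex combination of two samples is a form of Good's formula for cumulants [10]. For independent component analysis in dimension $p$, Auddy and Yuan [11] showed that about $p$ samples suffice statistically, while low-degree methods need about $p^2$.

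Our lower bound builds on the cumulant method of Schramm and Wein [12]; see [13] for related invariant tensor problems. The usual reduction to one unknown vector is unavailable here, because revealing the other factors makes the problem much easier. We therefore treat all $K$ random factors jointly, using a path expansion of Haar integrals that goes back to Collins [14], [15].

### C. Notational Convention and Preliminaries

We write $\|\cdot\|_2$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\ell=\log(pN)$. For a matrix $A$ with columns $a_j$, let $T_q(A)=\sum_ja_j^{\otimes q}$. The joint cumulant $\kappa(X_1,\dots,X_h)$ of random tensors is the tensor of joint cumulants of their entries. The constants $C,c>0$ may change from line to line. They depend only on $K$ and on the parameters $L,\theta_0$ below.

Section II formulates the problem. Sections III and IV give the lower bound and its converse, and Section V discusses them. The remaining proofs are in the appendix.

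## II. Problem Formulation

Fix $K\ge2$, and let $m=\prod_km_k$ and $p=\prod_kp_k$. We observe $N$ independent vectorized tensors

$$y_t=(D_1\otimes\dots\otimes D_K)x_t+\sigma z_t,\qquad t\in[N],$$

where $z_t$ is standard Gaussian and $\sigma\ge0$. The vector $y$ collects all observations.

### A. Dictionary Class and Risk

Fix an integer $L\ge1$. We call the dictionary *admissible* if each $D_k$ has $p_k\ge m_k$ unit-norm columns and

$$\|D_k\|_2^2\le L,\qquad \mu_k:=\max_{i\ne j}|\langle d_{k,i},d_{k,j}\rangle|\le m_k^{-1/4}.\tag{2}$$

In particular, $p_k\le Lm_k$. No reference dictionary is given.

A factor can be identified only up to the order and signs of its columns, and the upper bounds are stated modulo this ambiguity. For the lower bound we use the tensor $T_4(D_k)$, which is free of it. When $\widehat D_k$ and $D_k$ are orthogonal,

$$\|T_4(\widehat D_k)-T_4(D_k)\|_F^2=2p_k-2\sum_{i,j}\langle\widehat d_{k,i},d_{k,j}\rangle^4.\tag{3}$$

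### B. Coefficient Distribution

The entries of $x_t$ are independent copies of $bg$, where $b$ is Bernoulli with known mean $\theta\le1/2$ and $g$ is an independent standard Gaussian. The expected sparsity is $s=\theta p$, and $\mathrm{SNR}=s/(m\sigma^2)$ as in [1]. Put

$$\omega=\theta(1+1/\mathrm{SNR})=\theta+\sigma^2m/p,$$

so that the prefactor in (1) equals $\omega^4/\theta^2$. Our bounds match in two regimes, each of which allows any noise level.

- **Regime A (comparable sizes):** $m_K\le Lm_1$ and $\theta\ge1/m_1$. Here $N_1^*\le N^*\le L^2N_1^*$.
- **Regime B (constant density):** $\theta\ge\theta_0$ for a fixed $\theta_0>0$.

## III. Lower Bound for Low-Degree Estimators

Let $p_l=L_lm_l$ with integers $1\le L_l\le L$. Let $D_l$ be the concatenation of $L_l$ Haar orthogonal matrices, all independent. This dictionary is admissible with probability tending to one as $m_1\to\infty$.

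**Theorem 1.** *Let $k\in[K]$ and $d\ge1$ satisfy*

$$\min\{N_k^*/N,\ \omega^2m_k\cdots m_K,\ m_k\}\ge(Cd)^C.\tag{4}$$

*Let $f$ be any tensor-valued polynomial in $y$ of degree at most $d$, whose coefficients may depend on $D_1,\dots,D_{k-1}$. Then for every $l\ge k$,*

$$\mathbb E\|f(y)-T_4(D_l)\|_F^2\ge p_l-3L^2-1.$$

The estimate $f=0$ has error at most $p_l+3L^2$, so no such polynomial removes more than an $O(1/p_l)$ fraction of it.

In both regimes, (4) holds for some $k$ whenever $\min\{N^*/N,m_1\}\ge(C'd)^{C'}$. In Regime A, take $k=1$ and use $\omega^2m\ge(\omega m_1)^2\ge\sqrt{N_1^*}$. In Regime B, take the maximizer in (1) and use $\omega\ge\theta_0$.

*Outline of Proof:* We bound the gain of any polynomial by joint cumulants of the target and the data. Such a cumulant is a sum over ways of linking its arguments through the unknown factors. Each link costs the dimension of the mode in which it occurs, and enough links are needed to connect all arguments.

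The first lemma replaces the additive Gaussian noise required in [12].

**Lemma 1.** *Let $\xi$ have independent entries distributed as $bg+\sigma'z$, where $z$ is an independent standard Gaussian and $\theta+\sigma'^2=\omega$. Every polynomial $f$ of degree at most $d$ satisfies*

$$\mathbb Ef(\xi)^2\ge\sum_{r=0}^d\frac1{r!}\Big(\frac{\omega}{8d^2}\Big)^r\|\mathbb E\nabla^rf(\xi)\|_F^2.$$

**Lemma 2.** *Let $O$ be Haar distributed on $O(n)$, and let $q_1,\dots,q_h$ be positive even integers with sum $Q\le\sqrt n$. Then*

$$\|\kappa(T_{q_1}(O),\dots,T_{q_h}(O))\|_F\le Q^{2Q}n^{1-Q/4}.$$

*Proof of Theorem 1:* Condition throughout on $D_1,\dots,D_{k-1}$, and write $T=T_4(D_l)$. Since $DD^\top=(p/m)I$, we may write $y_t=D\xi_t$, with $\xi_t$ as in Lemma 1 and $\sigma'^2=\sigma^2m/p$.

Apply Lemma 1 given $D$, use $DD^\top\succeq I$, and average over $D$ by Jensen's inequality. This shows that the inequality of Lemma 1 also holds with $y$ in place of $\xi$.

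For each entry $t$ of $T$ and each scalar polynomial $f$,

$$\mathbb E[tf(y)]=\sum_{r\ge0}\frac1{r!}\big\langle\kappa(t,\underbrace{y,\dots,y}_r),\,\mathbb E\nabla^rf(y)\big\rangle.$$

For $f=e^{\langle u,y\rangle}$, viewed as a formal series in $u$, this is the definition of cumulants. Comparing coefficients gives it for polynomials. Cauchy–Schwarz, applied entry by entry, now yields

$$\mathbb E\|f(y)-T\|_F^2\ge\mathbb E\|T\|_F^2-\|\mathbb ET\|_F^2-\sum_{r=1}^d\Big(\frac{8d^2}\omega\Big)^r\|\kappa(T,y,\dots,y)\|_F^2,\tag{5}$$

where the $r$th term has $r$ copies of $y$. We have $\mathbb E\|T\|_F^2\ge p_l$ and $\|\mathbb ET\|_F^2=3L_l^2m_l/(m_l+2)\le3L^2$. It remains to bound the sum by one.

Given $D$, the $q$th cumulant of $y$ is, after reordering indices,

$$\mathcal C_q=\kappa_q(\xi)\Big(\sum_{t\le N}e_t^{\otimes q}\Big)\otimes\bigotimes_{j\in[K]}T_q(D_j).$$

By the law of total cumulance [16], $\kappa(T,y,\dots,y)$ is the sum of $\kappa(T,\mathcal C_{q_1},\dots,\mathcal C_{q_h})$ over partitions of $[r]$, where $q_1,\dots,q_h$ are the block sizes.

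The odd $\mathcal C_q$ vanish and $\mathcal C_2$ is deterministic, so only even $q_i\ge4$ contribute. For these, the moment–cumulant formula gives $|\kappa_q(\xi)|\le\theta q^{3q}$. Each conditioned factor satisfies $\|T_q(D_j)\|_F\le L\sqrt{m_j}$.

Give $T$ the label $0$ and set $q_0=4$. The factors $D_k,\dots,D_K$ are independent. The formula for cumulants of products [17] therefore gives a sum over partitions $\pi_k,\dots,\pi_K$ of $\{0,\dots,h\}$ whose join is a single block. The label $0$ is a singleton, contributing the factor one, in every $\pi_j$ with $j\ne l$. Every other block $B\in\pi_j$ contributes $\kappa(T_{q_i}(D_j):i\in B)$.

Cumulants add over the independent bases in $D_j$. By Lemma 2, this contribution has norm at most

$$LQ_B^{2Q_B}\;m_j^{-(|B|-1)}\prod_{i\in B}m_j^{1-q_i/4},\qquad Q_B=\sum_{i\in B}q_i.$$

The partitions connect $h+1$ labels, so $\sum_j\sum_{B\in\pi_j}(|B|-1)\ge h$. Also $m_j\ge m_k$. All counting factors are at most $(Cd)^{Cr}$, and hence

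$$\omega^{-r/2}\|\kappa(T,\mathcal C_{q_1},\dots,\mathcal C_{q_h})\|_F\le(Cd)^{Cr}\prod_{i=1}^h\sqrt{\frac N{N_k^*}}\,\big(\omega^2m_k\cdots m_K\big)^{1-q_i/4}.$$

Let $\Lambda$ be the minimum in (4). The $i$th factor is at most $\Lambda^{1/2-q_i/4}\le\Lambda^{-q_i/8}$. There are at most $r^r$ partitions of $[r]$, so the $r$th term in (5) is at most $(Cd)^{Cr}\Lambda^{-r/4}$. This is at most $2^{-r}$ when the constant in (4) is large enough. ∎

## IV. Converse

In Theorems 2 and 3, the dictionary is an arbitrary admissible one, $p$ is sufficiently large, and $m_1\ge(\log p)^9$. The algorithm runs in time polynomial in $p$ and $N$, and its conclusions hold with probability at least $1-1/p$.

**Theorem 2.** *In Regime A, if $N\ge\ell^CN^*$, the algorithm below returns factors that satisfy, up to order and signs,*

$$\|\widehat d_{k,j}-d_{k,j}\|_2\le C\mu_k^2+\ell^C\sqrt{N^*/N}\qquad\text{for all }k,j.$$

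The first term is at most $Cm_k^{-1/2}$, and it vanishes for orthogonal factors.

**Theorem 3.** *In Regime B, if $N\ge\ell^CN^*$, the algorithm below returns factors that satisfy, up to order and signs,*

$$\|\widehat d_{k,j}-d_{k,j}\|_2^2\le\ell^C\frac{\omega^4}{\theta^2}\frac{m_kp_k}{Np}\quad\text{for all }k,j,\qquad\|\widehat D-D\|_F^2\le\ell^C\frac{\omega^4}{\theta^2}\frac{\sum_km_kp_k}N.$$

### A. KS Dictionary Learning Algorithm

**The basic statistic.** Fix a mode $k$, and write $A=D_k$ and $U_j=a_ja_j^\top$. Let $J\subseteq[K]\setminus\{k\}$ be a set of modes already learned. For $l\in J$, let $\widetilde D_l$ be the estimate $\widehat D_l$ with its singular values clipped at $\sqrt L$. Its columns have norm at most one.

From two observed tensors, form $V=Y+\mathrm iY'$. For each choice $\alpha$ of one column from every $\widetilde D_l$, contract $V$ with those columns. Let $V_\alpha$ be the mode-$k$ unfolding of the result, and put $W_\alpha=V_\alpha V_\alpha^\top$, without conjugation. For a real symmetric matrix $M$, let $\widehat{\mathcal T}(M)$ be the average, over a batch of $N_0$ disjoint pairs, of

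$$\frac{p_k}{6\theta(1-\theta)p}\sum_\alpha\operatorname{Re}(W_\alpha MW_\alpha).$$

This operator is self-adjoint. The unconjugated second moments of $V$ vanish, and $\kappa_4(bg)=3\theta(1-\theta)$, so $\mathbb EV^{\otimes4}=6\theta(1-\theta)T_4(D)$. Therefore $\widehat{\mathcal T}$ has mean

$$\mathcal T(M)=\beta\sum_j\langle U_j,M\rangle U_j,\qquad\beta=\prod_{l\in J}\frac{\langle T_4(\widetilde D_l),T_4(D_l)\rangle}{p_l}.$$

**Lemma 3.** *Fix $M$, a unit vector $a$ and a constant $C_0$, and let $E=\widehat{\mathcal T}(M)-\mathcal T(M)$. With probability at least $1-(pN)^{-C_0}$ we have $\|E\|_F\le\varepsilon\|M\|_F$, together with the following bound.*

- *In Regime A with $J=\emptyset$: $\|E\|_2\le\varepsilon\|M\|_2$, where $\varepsilon=\ell^C\sqrt{N^*/N_0}$.*
- *In Regime B: $\|Ea\|_2\le\varepsilon\|M\|_F/\sqrt{m_k}$, where $\varepsilon=\ell^C\omega^2m_k\big/\big(\theta\sqrt{N_0\prod_{l\in J}p_l}\,\big)$.*

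**Learning one factor.** Split the data into $O(\ell)$ batches. Each occurrence of $\widehat{\mathcal T}$ within a trial uses a new batch, and different trials share the batches. Let $\tau=\lceil\log_2p\rceil$ and $\lambda=C_1\sqrt{\log p}$, and let $\gamma_0$ be a small constant. One trial has three steps.

1. *Filter.* Draw a standard Gaussian $G$ in the space of symmetric $m_k\times m_k$ matrices. Apply the map $\big(I+(I-\widehat{\mathcal T})/L\big)^L\,\widehat{\mathcal T}$ to it $\tau$ times, and divide by $\lambda$ to get $M$.
2. *Round.* Repeat $C\ell$ times: replace $M$ by the projector onto the eigenvectors of $\widehat{\mathcal T}(M)$ with eigenvalue at least $1/2$.
3. *Test.* Discard the trial unless $M$ has rank one and $\langle M,\widehat{\mathcal T}(M)\rangle\ge1-\gamma_0/16$. If it passes, repeat Step 2 and record a unit vector in the range of $M$.

Run $p^{C_2}$ trials. Keep a maximal set of recorded vectors whose pairwise inner products are at most $1/2$ in absolute value.

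**Lemma 4.** *Suppose the bounds of Lemma 3 hold with some $\varepsilon\in[1/N,\,c/\log p]$, and $|\beta-1|\le\varepsilon$. With probability at least $1-p^{-2}$, this procedure returns $p_k$ vectors with $\|\widehat a_j-a_j\|_2\le C(\mu_k^2+\varepsilon)$, up to order and signs.*

In Regime A we run the procedure on each mode with $J=\emptyset$. Then $\beta=1$ and $N_0\ge cN/\ell$, so Theorem 2 follows from Lemmas 3 and 4.

**Cascade and refinement.** In Regime B we learn the modes in increasing order, using $J=\{1,\dots,k-1\}$ and new data for mode $k$. We then refine each factor with $J=[K]\setminus\{k\}$. Put $S(a)=\widehat{\mathcal T}(aa^\top)a$ and $\mathcal N(v)=v/\|v\|_2$. With a new batch in each round, we perform $C\ell$ rounds of $\widehat a_j\leftarrow\mathcal N(S(\widehat a_j))$, followed by $C\ell$ rounds of

$$\widehat a_j\leftarrow\mathcal N\Big(\widehat a_j+\mathcal N(S(\widehat a_j))-\mathcal N\Big(\sum_i\langle\widehat a_i,\widehat a_j\rangle^3\,\widehat a_i\Big)\Big).\tag{6}$$

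Theorem 3 is proved in the appendix.

*Remark 1:* The polynomials of Theorem 1 do succeed above the threshold. Take orthogonal factors in Regime A. Then $\mathcal T$ is a projector of rank $p_k$ that represents $T_4(D_k)$, and the proof of Lemma 3 gives $\mathbb E\|E\|_F^2\le\varepsilon^2\|M\|_F^2$. Expand a product of $\tau$ independent copies of $\widehat{\mathcal T}$ into mutually orthogonal words in $\mathcal T$ and the errors. A word containing $\mathcal T$ and $h$ errors has expected squared norm at most $p_k\varepsilon^{2h}$. Hence

$$\mathbb E\|\widehat{\mathcal T}_\tau\cdots\widehat{\mathcal T}_1-\mathcal T\|_F^2\le p_k\big((1+\varepsilon^2)^\tau-1\big)+m_k^2\varepsilon^{2\tau}.$$

So a polynomial of degree $O(\log p)$ has error $o(p_k)$ once $N\ge\ell^CN^*$.

### B. Comparison to Exhaustive Search

**Theorem 4.** *Let all factors be orthogonal and let $\sigma\le1$. There is an estimator such that, with probability at least $1-1/p$, for all $k$,*

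$$\frac1{p_k}\|T_4(\widehat D_k)-T_4(D_k)\|_F^2\le\frac C\theta\sqrt{\frac{\ell\sum_lp_l^2}{Np}}.$$

For $n\times n$ factors, $K\ge3$ and fixed $\theta$, the right side tends to zero already at $N=1$.

## V. Discussion

Table I summarizes the results in the simplest case.

**Table I.** Number of tensors for orthogonal $n\times n$ factors at fixed density and noise, up to logarithms.

| Dictionary | Unlimited computation (sufficient) | Efficient methods |
|---|---|---|
| Unstructured [11] | $n^K$ | $n^{2K}$ |
| Kronecker (this paper) | $1$ | $n^2$ |

**Why additional modes do not help.** A known $n\times n$ orthogonal factor enters the fourth cumulant with weight $\|T_4(O)\|_F^2=n$, and so multiplies the effective sample size by $n$. An unknown factor enters with weight $\|\mathbb ET_4(O)\|_F^2\le3$. Until some factor has been found, a whole tensor is worth about one vector.

**Factors of unequal size.** The smallest factor is found first, and each factor found multiplies the data available for the next. This explains the form of (1). For $K=2$ at fixed density and noise, $N^*\asymp\max\{m_1^2,m_2^2/m_1\}$. Enlarging the second mode up to $m_1^{3/2}$ costs no additional samples.

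**Sparsity.** For comparable sizes and $\mathrm{SNR}\ge1$, we have $N^*\asymp(\theta n)^2$. This is the square of the number of nonzero coefficients in one fiber. Polylogarithmically many tensors suffice at $\theta=1/n$.

**Achievability of the minimax bound.** For fixed $\theta$ and $\sigma>0$, the rate $\sum_km_kp_k/N$ in Theorem 3 is that of the lower bound in [1, Theorem 1], up to logarithms. That bound is stated on a Frobenius ball. A KS dictionary within distance one of $D$ has factors within $\sqrt{p_k/p}$ of those of $D$, up to signs. For comparable sizes, a unit ball around a dictionary with some slack in (2) is therefore admissible, and the comparison is direct. The minimax rate is attained efficiently above $N^*$, while below $N^*$ low-degree estimators are essentially uninformative.

**Scope.** Theorem 1 is unconditional for polynomial estimators, and is evidence rather than proof for all efficient algorithms. Lattice methods are known to beat low-degree bounds in some other noiseless problems [18]. The exponent in our running time depends on $L$, and we have not optimized the logarithms.

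## VI. Conclusion

We identified the number of tensors at which KS dictionaries become learnable by low-degree methods, and reached it with a global polynomial-time algorithm. The Kronecker structure saves many samples, but polynomially fewer than the parameter count predicts. It remains open to match (1) for factors that are both very unequal in size and sparsely used, and to treat unbounded overcompleteness and separable sparsity.

## Appendix

*Proof of Lemma 1:* Both sides are tensor powers of positive semidefinite forms on univariate polynomials of degree at most $d$. It therefore suffices to treat one variable.

If $\sigma'^2\ge\theta$, the Hermite expansion in $z$ and Jensen's inequality give $\mathbb Ef^2\ge\sum_r\sigma'^{2r}(\mathbb Ef^{(r)})^2/r!$. This is enough because $\sigma'^2\ge\omega/2$.

Otherwise $\omega\le2\theta$. Replace $f$ by $\mathbb E_zf(\cdot+\sigma'z)$, which preserves the expected derivatives and does not increase the variance. We may thus take $\xi=bg$. It remains to bound the terms with $r\ge1$ by $\operatorname{Var}f(\xi)$, and for this we may assume $f(0)=0$.

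Expand $f=\sum_jv_jh_j$ in orthonormal Hermite polynomials. Then $\operatorname{Var}f(\xi)\ge\theta(1-\theta)\|v\|_2^2$. Since $h_j'=\sqrt j\,h_{j-1}$ and $|h_j(0)|\le1$, both $f^{(r)}(0)^2$ and $(\mathbb Ef^{(r)}(g))^2$ are at most $d^{r+1}\|v\|_2^2$. The terms with $r\ge1$ therefore sum to at most

$$\frac{2d}\theta\big(e^{\theta/(4d)}-1\big)\operatorname{Var}f(\xi)\le\operatorname{Var}f(\xi).\qquad∎$$

*Proof of Lemma 2:* Divide the $Q$ tensor positions into groups of sizes $q_1,\dots,q_h$. For a pairing $\pi$ of the positions, let $\delta_\pi$ be the corresponding product of Kronecker deltas. Then

$$\langle\delta_\pi,\delta_{\pi'}\rangle=n^{Q/2-\Delta(\pi,\pi')},\qquad\Delta(\pi,\pi')=Q/2-|\pi\vee\pi'|,$$

where $|\cdot|$ counts blocks. Wick's formula for moments of a chi-squared variable gives, for $u\ge Q^2$,

$$\sum_{\pi'\ne\pi}u^{-\Delta(\pi,\pi')}=\prod_{i=0}^{Q/2-1}\Big(1+\frac{2i}u\Big)-1\le e^{1/4}-1<\frac12.\tag{7}$$

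Also $\langle\delta_\pi,\bigotimes_iT_{q_i}(I)\rangle=n^{b(\pi)}$, where $b(\pi)\le h$ is the number of connected components that $\pi$ forms on the groups.

The operator $\mathbb EO^{\otimes Q}$ is the orthogonal projector onto the span of the $\delta_\pi$ [15]. For a partition $\rho$ of the groups, the tensor product of these projectors over the blocks of $\rho$ projects onto the span of those $\delta_\pi$ whose pairs stay within blocks of $\rho$. By (7), the Gram matrix of these tensors can be inverted by a Neumann series. This gives

$$\bigotimes_{B\in\rho}\mathbb E\bigotimes_{i\in B}T_{q_i}(O)=n^{-Q/2}\sum_{(\pi_0,\dots,\pi_t)}(-1)^t\,n^{b(\pi_t)-w}\,\delta_{\pi_0},\qquad w=\sum_{i=1}^t\Delta(\pi_{i-1},\pi_i).$$

The sum is over paths of any length $t\ge0$ whose pairings stay within $\rho$ and in which consecutive pairings differ.

Möbius inversion over $\rho$ shows that the cumulant is the same sum, restricted to paths whose pairings jointly connect all $h$ groups. Traverse such a path backward from $\pi_t$. Adding $\pi_{i-1}$ lowers the number of components by at most $\Delta(\pi_{i-1},\pi_i)$, so $w\ge b(\pi_t)-1$. Since $n\ge Q^2$,

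$$n^{b(\pi_t)-w}\le n\,Q^{2(h-1)}Q^{-2w}.$$

By (7), the sum of $Q^{-2w}$ over paths from a fixed $\pi_0$ is at most two. There are at most $Q^{Q/2}$ pairings $\pi_0$, each with $\|\delta_{\pi_0}\|_F=n^{Q/4}$, and $2h\le Q$. The bound follows. ∎

*Proof of Lemma 3:* Let $q$ be a large multiple of $\ell$. By Markov's inequality, it suffices to bound $L^q$ norms.

*Regime A.* We use the matrix Khintchine inequality [19]. If the $B_i$ are fixed matrices with dimensions at most $e^q$, and the $\epsilon_i$ are independent signs or standard Gaussians, then $\|\sum_i\epsilon_iB_i\|_2$ has $L^q$ norm at most

$$C\sqrt q\,\max\Big\{\Big\|\sum_iB_iB_i^*\Big\|_2,\ \Big\|\sum_iB_i^*B_i\Big\|_2\Big\}^{1/2}.$$

Put $n=m_1$, $r=p/p_k\ge n$ and $B=\bigotimes_{l\ne k}D_l$. The unfolding of $V$ equals $[A,I]\,\Xi\,[B,I]^\top$, where $\Xi$ is block diagonal, with the complex coefficients in one block and the complex noise in the other. Hence $\|W\|_2\le C\|\Xi H\Xi^\top\|_2$ for a fixed real $H$ with $\|H\|_2\le C$. The columns $\xi_c$ of $\Xi$ are independent, and $\mathrm i\xi_c$ has the law of $\xi_c$.

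Given the supports, $\Xi$ is Gaussian. Binomial tail bounds and $n\omega\ge1$ bound the largest column sum and row sum of its variances, in $L^q$, by $Cqn\omega$ and $Cqr\omega$ respectively. The Khintchine inequality and Gaussian moment bounds then give, in $L^q$,

$$\|\Xi\|_2\le Cq\sqrt{r\omega},\qquad\|\Xi v\|_2\le Cq\sqrt{n\omega}\quad\text{for each fixed unit }v.$$

A maximum over $Cp$ such vectors costs only a constant.

The diagonal part $\sum_cH_{cc}\xi_c\xi_c^\top$ has independent symmetric terms. By the decoupling inequality [20], the $L^q$ norm of the off-diagonal part is at most a constant times that of $\sum_c\xi_c\zeta_c^\top$. Here $\zeta_c$ is the $c$th column of $\Xi'(H-\operatorname{diag}H)$, and $\Xi'$ is an independent copy of $\Xi$. In both sums, the Khintchine bound is $C\sqrt q$ times a largest column norm times a spectral norm. Thus

$$\big(\mathbb E\|W\|_2^q\big)^{1/q}\le Cq^{5/2}\omega\sqrt{nr}.$$

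The matrix $\operatorname{Re}(WMW)$ has spectral norm at most $\|W\|_2^2\|M\|_2$, and the operator $\operatorname{Re}(W\otimes W)$ has norm at most $\|W\|_2^2$. Symmetrize the average over pairs and apply the Khintchine and Minkowski inequalities to each of them. After dividing by $6\theta(1-\theta)r$, both claims hold with $Cq^{11/2}n\omega^2/(\theta\sqrt{N_0})$ in place of $\varepsilon$.

*Regime B.* For any real matrix $M'$, the quantity $\sum_\alpha\operatorname{Tr}(W_\alpha MW_\alpha M')$ equals $\langle\mathcal A,V^{\otimes4}\rangle$, where $\mathcal A$ is a tensor product over the modes. Its factors are as follows.

- Mode $k$ contributes a tensor of norm $\|M\|_F\|M'\|_F$.
- A mode $l\in J$ contributes $T_4(\widetilde D_l)$, of norm at most $\sqrt{Lp_l}$.
- Every other mode contributes $I\otimes I$, of norm $m_l$.

Write $V=[D,\sigma I]\chi$, where $\chi$ has independent entries and $\|[D,\sigma I]\|_2^2\le C\omega$. Our quantity becomes $P=\langle\mathcal B,\chi^{\otimes4}\rangle$, with $\|\mathcal B\|_F\le C\omega^2\|\mathcal A\|_F$.

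A joint cumulant of $u$ copies of $\chi_a$ and $u'$ copies of $\bar\chi_a$ vanishes unless $4$ divides $u-u'$. Expand $\mathbb E|P|^2$ over partitions of its eight factors. One partition gives $|\mathbb EP|^2$. In every other nonzero term, each block meets both $P$ and $\bar P$, so Cauchy–Schwarz bounds the term by $C\|\mathcal B\|_F^2$. After normalizing and averaging,

$$\operatorname{Var}\langle E,M'\rangle\le\frac{C\omega^4\|M\|_F^2\|M'\|_F^2}{\theta^2N_0\prod_{l\in J}p_l}.$$

Summing over $M'=e_ie_j^\top$, or over $M'=e_ia^\top$, gives the two claims in $L^2$. The entries of $E$ are polynomials of degree at most eight in independent Gaussians and Bernoulli variables with mean in $[\theta_0,1/2]$. Hypercontractivity [21] bounds their $L^q$ norms by $(Cq)^4$ times their $L^2$ norms, and Minkowski's inequality extends this to vectors. ∎

*Proof of Lemma 4:* Write $\mu=\mu_k$, and note that $\sqrt\mu=o(1/\log p)$. Let $\|M\|_\diamond$ be $\|M\|_2$ in Regime A and $\|M\|_F/\sqrt{m_k}$ in Regime B. In both regimes, Lemma 3 gives

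$$\|E\|_F\le\varepsilon\|M\|_F,\qquad\|E\|_\diamond\le\varepsilon\|M\|_\diamond,\qquad\max_i\|Ea_i\|_2\le\varepsilon\|M\|_\diamond.\tag{8}$$

Every application of $\widehat{\mathcal T}$, in the algorithm or in this proof, is to a matrix independent of its batch. There are at most $\ell p^C$ applications, with $C$ independent of $C_0$. A union bound therefore lets us assume (8) for all of them.

By (2), the Gram matrix of the $U_i$ has row sums at most $L$. Hence

$$\Big\|\sum_ic_iU_i\Big\|_2\le L\max_i|c_i|,\qquad\Big\|\sum_ic_iU_i\Big\|_F\le\sqrt L\,\|c\|_2.\tag{9}$$

Moreover, for $\|v\|_2\le1$,

$$\sum_i\langle a_i,v\rangle^4\le\max_i\langle a_i,v\rangle^2+2L\sqrt\mu.\tag{10}$$

Indeed, at most $L/\sqrt\mu$ atoms have $\langle a_i,v\rangle^2\ge\sqrt\mu$, and their Gram matrix has norm at most $1+L\sqrt\mu$. The other atoms contribute at most $L\sqrt\mu$. The case $\mu=0$ is immediate.

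*Rounding.* Call $M$ *$\gamma$-aligned with $j$* if $\|M\|_\diamond\le3$ and $\max_i|\langle U_i,M\rangle-\delta_{ij}|\le\gamma$. Suppose this holds with $\gamma\le\gamma_0$. Then

$$H:=\widehat{\mathcal T}(M)=U_j+R+E,\qquad\|R\|_2\le C(\gamma+\varepsilon)\le1/4.$$

The projector $\Pi$ of Step 2 satisfies

$$\|(I-\Pi)a_j\|_2\le2\|(H-I)a_j\|_2\le C(\gamma+\varepsilon),$$

$$\|\Pi a_i\|_2\le2\|Ha_i\|_2\le C(\gamma+\mu+\varepsilon)\qquad(i\ne j).$$

So $\Pi$ is $C(\gamma+\mu+\varepsilon)^2$-aligned with $j$. For small $\gamma_0$, this parameter is at most $\gamma/2+C(\mu+\varepsilon)^2$.

The matrix $U_j+R$ has at most one eigenvalue above $1/4$. The Hoffman–Wielandt inequality therefore gives

$$\|\Pi\|_F^2=\operatorname{rank}\Pi\le1+16\varepsilon^2\|M\|_F^2.$$

Initially $\|M\|_F\le3\sqrt{m_k}$. After $C\ell$ rounds, $\Pi$ has rank one and its range contains a unit vector within $C(\mu^2+\varepsilon)$ of $a_j$.

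*Filtering.* Let $\mathcal P=\varphi(\mathcal T)$, where $\varphi(x)=x((L+1-x)/L)^L$. The inequality of arithmetic and geometric means gives $0\le\varphi\le1$ on $[0,L+1]$, and $\varphi(1)=1$. By (9), the spectrum of $\mathcal T$ lies in this interval and $\|\mathcal TU_j-U_j\|_F\le C(\mu+\varepsilon)$. Consequently,

$$\|\mathcal PM\|_F\le\|M\|_F,\qquad\|\mathcal PU_j-U_j\|_F\le C(\mu+\varepsilon),\qquad\|\mathcal PM\|_2\le C\max_i|\langle U_i,M\rangle|.$$

By (8), each noisy filter, and its adjoint, differs from $\mathcal P$ by at most $C\varepsilon$ times the norm of its input. This holds in both $\|\cdot\|_F$ and $\|\cdot\|_\diamond$. Let $\mathcal R_t$ be the product of the first $t$ noisy filters. Induction gives, for all $t\le\tau$ and all $i$,

$$\|\mathcal R_tU_i-U_i\|_F,\ \|\mathcal R_t^*U_i-U_i\|_F\le C\tau(\mu+\varepsilon)\le\gamma_0/4.\tag{11}$$

Fix $j$ and write $G=gU_j+G_j$, where $g=\langle G,U_j\rangle$ is a standard Gaussian independent of $G_j$. Given data satisfying (11), each $\langle U_i,\mathcal R_tG_j\rangle$ is a centered Gaussian of variance at most four. With conditional probability at least $1/2$, all of them are at most $C\sqrt{\log p}$ in absolute value and $\|G_j\|_F\le2m_k$. On this event,

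$$\|\mathcal R_tG_j\|_\diamond\le C\sqrt{\log p}+\tfrac12\|\mathcal R_{t-1}G_j\|_\diamond,$$

so $\|\mathcal R_\tau G_j\|_\diamond\le C\sqrt{\log p}$.

Independently, $g\in[\lambda,\lambda+1]$ with probability at least $p^{-C}$. If $C_1$ is large enough, these events and (11) make $\mathcal R_\tau G/\lambda$ $\gamma_0$-aligned with $j$. For large $C_2$, every $j$ has such a trial, except with exponentially small probability.

*Testing.* The trials just found pass Step 3, since their statistic is at least $1-C(\mu+\varepsilon)$. Conversely, if $vv^\top$ passes, then (8) and (10) give $\langle a_j,v\rangle^2\ge1-\gamma_0/8$ for some $j$. For $i\ne j$ we then have $|\langle a_i,v\rangle|\le\mu+\sqrt{\gamma_0/8}$, so $vv^\top$ is $\gamma_0$-aligned with $j$.

The second rounding brings $v$ within $C(\mu^2+\varepsilon)$ of $\pm a_j$. Distinct atoms are nearly orthogonal, so the final selection keeps exactly one vector for each atom. ∎

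*Proof of Theorem 3:* Suppose $\widehat D_l$ has column errors at most $\delta_l$. Clipping is the projection onto a convex set containing $D_l$, so $\|\widetilde D_l-D_l\|_F^2\le p_l\delta_l^2$. Jensen's inequality and (10) give

$$(1-\delta_l)^4\le p_l^{-1}\langle T_4(\widetilde D_l),T_4(D_l)\rangle\le1+2L\sqrt{\mu_l}.$$

At stage $k$, Lemma 3 holds with $\varepsilon\le\ell^C\sqrt{N_k^*/N}$. By induction on $k$, Lemma 4 applies at every stage, and all column errors and all values of $|\beta-1|$ are at most

$$C\big(\ell^C\sqrt{N^*/N}+m_1^{-1/8}\big)=o(1/\log p).$$

Now consider the refinement of $A=D_k$. Let $\delta=\max_j\|\widehat a_j-a_j\|_2$ and $\bar\mu=\mu_k+2\delta$. Lemma 3 gives, for all $j$ and all rounds,

$$S(\widehat a_j)=\beta\big(\langle a_j,\widehat a_j\rangle^3a_j+e_j\big)+O(\eta),\qquad e_j=\sum_{i\ne j}\langle a_i,\widehat a_j\rangle^3a_i,$$

where

$$\eta=\ell^C\frac{\omega^2}\theta\sqrt{\frac{m_kp_k}{Np}}\le m_k^{-1/2}.$$

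Since $\|e_j\|_2\le L\bar\mu^2$, each of the first $C\ell$ rounds replaces $\delta$ by at most $C(\bar\mu^2+\eta)$. These rounds end with $\delta\le Cm_k^{-1/2}$.

While this bound holds, $\|\widehat A\|_2\le\sqrt L+\sqrt{p_k}\,\delta\le C$. Put $\widehat e_j=\sum_{i\ne j}\langle\widehat a_i,\widehat a_j\rangle^3\widehat a_i$. Replacing first the vectors and then their coefficients,

$$\|e_j-\widehat e_j\|_2\le\delta\sum_{i\ne j}|\langle a_i,\widehat a_j\rangle|^3+3\delta\|\widehat A\|_2\Big(\sum_{i\ne j}\big(\langle a_i,\widehat a_j\rangle^4+\langle\widehat a_i,\widehat a_j\rangle^4\big)\Big)^{1/2}\le C\bar\mu\delta.$$

The map $\psi(a,e)=\mathcal N(a+e)-\mathcal N(a)$ is smooth near unit $a$ and $e=0$, and it vanishes at $e=0$. Therefore

$$\|\psi(a,e)-\psi(a',e')\|_2\le C\big(\|e-e'\|_2+\|e\|_2\|a-a'\|_2\big).$$

The vector normalized in (6) thus equals

$$a_j+\psi\big(a_j,\,e_j/\langle a_j,\widehat a_j\rangle^3\big)-\psi(\widehat a_j,\widehat e_j)+O(\eta)=a_j+O(\bar\mu\delta+\eta).$$

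Because $\bar\mu\le Cm_k^{-1/4}$, each round replaces $\delta$ by at most $\delta/2+C\eta$, and the rounds end with $\delta\le C\eta$. Finally, the error in a column of $\widehat D$ is at most the sum of the errors in its $K$ factors, which gives the Frobenius bound. ∎

*Proof of Theorem 4:* Take a $1/(Np)$-net of each $O(p_k)$ in spectral norm. The product of these nets has logarithmic size at most $C\ell\sum_kp_k^2$. Over it, maximize

$$\Psi(\widehat D)=\frac1{Np}\sum_{t,j}\cos\big((\widehat D^\top y_t)_j\big).$$

Let $Q=\widehat D^\top D$, an orthogonal matrix. Given the supports, $Np\Psi$ is a $\sqrt{2Np}$-Lipschitz function of standard Gaussians. Its conditional mean is

$$\sum_{t,j}\exp\Big(-\tfrac12\sum_aQ_{ja}^2(b_{ta}+\sigma^2)\Big),$$

which changes by at most $1/2$ when one support bit $b_{ta}$ changes. Gaussian concentration, the bounded differences inequality and a union bound give

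$$|\Psi-\mathbb E\Psi|\le u:=C\sqrt{\frac{\ell\sum_kp_k^2}{Np}}$$

throughout the net, with probability at least $1-1/p$.

Put $\phi(v)=e^{-\sigma^2v/2}(1-\theta+\theta e^{-v/2})$. On $[0,1]$ we have $(\log\phi)''\ge c\theta$, so $\log\phi(v)\le v\log\phi(1)-c\theta v(1-v)$. Since $\sum_aQ_{ja}^2=1$ and $\phi(1)\ge1/e$,

$$\mathbb E\Psi=\frac1p\sum_j\prod_a\phi(Q_{ja}^2)\le\phi(1)-c\theta\Big(1-\frac1p\sum_{j,a}Q_{ja}^4\Big).$$

The net point nearest to $D$ has $\mathbb E\Psi\ge\phi(1)-C/(Np)$. Hence the maximizer satisfies $p^{-1}\sum_{j,a}Q_{ja}^4\ge1-Cu/\theta$. The left side is the product over $k$ of $p_k^{-1}\sum_{i,j}\langle\widehat d_{k,i},d_{k,j}\rangle^4$, and each of these factors is at most one. Equation (3) completes the proof. ∎
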